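\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IA}{Theorem \ref{mainchains}}
\newtheorem*{IB}{Theorem \ref{mainrange}}
\newtheorem*{IC}{Theorem \ref{maincochains}}
\newtheorem*{ID}{Theorem \ref{plane}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
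\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Pur}{\mathbf{Pur}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\title{Purity and integral formality with optimal denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Horel proved that purity of étale cohomology implies formality over $\F_\ell$ in a bounded range of degrees. We prove a formality theorem over $\Z_\ell$ which holds in all degrees, with explicit denominators of the form $(q-1)(q^2-1)\cdots(q^k-1)$, and we show that in general none of these can be lowered. The theorem applies to the little disks operads and has a counterpart for the $E_\infty$-algebra of cochains. We also show that the configuration space of four or more points in the plane is not formal over any field of positive characteristic, which answers a question of Salvatore.
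\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebraic structure on a chain complex is \textit{formal} if it is quasi-isomorphic to the induced structure on homology. In characteristic zero, formality follows from the existence of an automorphism which acts on homology in degree $n$ by the $n$-th power of a scalar of infinite order. This principle comes from the work of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS,Sul,DeII}. It was extended to operads in \cite{GNPR} and applied to the little disks by Petersen \cite{Pet}. In algebraic geometry the automorphism is a Frobenius, and the condition on its eigenvalues is called purity.

Cirici and Horel \cite{CH} carried this principle over to torsion coefficients. Let $K\subset\C$ be a $p$-adic field with residue field $\F_q$, let $\ell\neq p$ be a prime, and let $h$ be the order of $q$ in $\F_\ell^\times$. For a positive rational number $\alpha$, they consider schemes $X$ over $K$ satisfying the following condition.
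\begin{itemize}
\item[$(\ast)$] The group $H^n_{et}(X_{\overline K},\F_\ell)$ vanishes if $\alpha n\notin\Z$, and otherwise the geometric Frobenius has $q^{\alpha n}$ as its only eigenvalue on it.
\end{itemize}
Their main theorem \cite[Theorem 5.2]{CH} concerns an algebra $X$ in such schemes over an operad $P$, with $\alpha<h$. It says that the $P$-algebra $C_*(X_{an},\F_\ell)$ is \textit{$N$-formal} for $N=\lfloor (h-1)/\alpha\rfloor$. This means that it is connected to its homology by maps which are homology isomorphisms in degrees $\leq N$. Nothing is asserted above degree $N$, where formality can fail. The purpose of this paper is to prove a theorem which holds in all degrees.

The form of the answer can be seen in linear algebra. Consider a filtered $\Z_\ell$-lattice with an automorphism acting on the $k$-th graded piece by $q^k$. To lift a vector from the piece of index $0$ to an eigenvector, one corrects it step by step, and the $k$-th correction requires a division by $q^k-1$. After $k$ steps the denominator is $d_k=(q-1)\cdots(q^k-1)$. Since $d_id_j$ divides $d_{i+j}$, the elements $t^k/d_k$ span a ring, the ring of $q$-divided powers. Our main technical result, Theorem \ref{criterion}, says that over this ring the Postnikov filtration of a pure complex splits, compatibly with tensor products, symmetries and all higher homotopies.

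\medskip

We now state the results. Write $\alpha=a/b$ in lowest terms and put
\[d_k=(q^a-1)(q^{2a}-1)\cdots(q^{ka}-1),\qquad d_0=1.\]
In this introduction we call $X$ \textit{pure} if $H^n_{et}(X_{\overline K},\Z_\ell)$ is torsion-free, vanishes when $\alpha n\notin\Z$, and is otherwise acted on by the geometric Frobenius through the scalar $q^{\alpha n}$. This is stronger than $(\ast)$. It holds for the moduli spaces $\overline{\mathcal M}_{0,n}$, the configuration spaces and the arrangement complements studied in \cite{CH}.

\begin{IA}
Let $P$ be a colored operad in sets and $X$ a $P$-algebra in pure schemes over $K$. In the $\infty$-category of $P$-algebras over $\Z_\ell$ there is a natural morphism
\[C_*(X_{an},\Z_\ell)\longrightarrow\bigoplus_{k\geq0}\frac1{d_k}H_{bk}(X_{an},\Z_\ell)[bk]\]
which induces the inclusion on homology. The target is a subalgebra of $H_*(X_{an},\Q_\ell)$ and has zero differential.
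\end{IA}

This morphism is a rational quasi-isomorphism, and it is an integral homology isomorphism as long as $d_k$ is a unit. In every other degree its cokernel on homology is killed by a number which depends on neither $P$ nor $X$. The same statement holds for the little $n$-disks operads (Theorem \ref{disks}). For them, when $\ell$ is odd, the denominator in degree $(n-1)k$ is the $\ell$-part of Minkowski's bound for the order of a finite subgroup of $\GL_k(\Q)$.

With the hypothesis of \cite{CH} unchanged, our criterion gives integral coefficients and a larger range.

\begin{IB}
Let $X$ be a $P$-algebra in schemes satisfying $(\ast)$. Then $C_*(X_{an},\Z_\ell)$ and $C_*(X_{an},\F_\ell)$ are $N$-formal for $N=bh/\gcd(a,h)-1$.
\end{IB}

Compared with $\lfloor b(h-1)/a\rfloor$, the range is multiplied by about $a/\gcd(a,h)$. For $a=1$ the additional degrees carry no homology.

For cochains, \cite[Theorem 7.2]{CH} gives $N$-formality of the associative algebra when $X$ is simply connected. We obtain a statement in all degrees, for the whole $E_\infty$-structure, with no connectivity assumption.

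\begin{IC}
Let $\lambda\in\Z_\ell$ be a non-zero element such that $d_k$ divides $\lambda^k$ for all $k$. For $X$ pure there is a natural morphism of $E_\infty$-algebras
\[H^*(X_{an},\Z_\ell)\longrightarrow C^*(X_{an},\Z_\ell)\]
which induces multiplication by $\lambda^k$ in degree $bk$.
\end{IC}

Such elements $\lambda$ always exist. For $\ell$ odd one can take $\lambda=\ell$ in the case of $\overline{\mathcal M}_{0,n}$ or of a hyperplane arrangement defined over $\Q$. With an unspecified $\lambda$, the conclusion extends to all smooth projective varieties over number fields (Corollary \ref{projective}).

These three theorems are optimal for every $K$, every $\ell\neq p$ and every $\alpha$ of the form $c/(2c-1)$, including $\alpha=1$. No single $d_k$ can be lowered, $N$ cannot be increased, and the condition on $\lambda$ is necessary (Corollary \ref{sharp}). We do not prove optimality for other values of $\alpha$, or for a particular operad such as the little disks.

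The examples that prove optimality use group actions, so one could still hope for formality of the cochain algebra of a single space such as the configuration space $F_m(\C)$. Salvatore \cite{Sal} showed that this fails over $\F_2$ for $m\geq4$. The case of odd characteristic was left open in \cite{Sal} and in \cite{CH}. We settle it.

\begin{ID}
Let $\kk$ be a field of characteristic $\ell>0$ and let $m\geq4$. Then $C^*(F_m(\C),\kk)$ is not $2$-formal. In every minimal $A_\infty$-model, one of the operations $m_3,\dots,m_{\ell+1}$ is non-zero on classes of degree one.
\end{ID}

Several papers have extended \cite{CH}. Boavida de Brito and Horel \cite{BH} proved that the little $n$-disks operad is $(n-1)(\ell-2)$-formal over $\F_\ell$, and we use the automorphisms that they constructed. Drummond-Cole and Horel \cite{DCH} and Emprin \cite{Em24,Em26} work over general rings and remove transferred operations one order at a time. For an automorphism with eigenvalues $u^k$, these arguments apply in general only while $u^k-1$ is invertible. The result closest to ours is the tame formality theorem of Cirici and Horel \cite{CH26} for $E_\infty$-cochains. It is integral in a bounded range and rational beyond that range, and it assumes less than we do, since only the eigenvalues of the Frobenius are prescribed. What Theorems \ref{mainchains} and \ref{maincochains} add to these works is integral control in every degree, with the best possible constants. In the direction of Theorem \ref{plane}, Matei \cite{Mat} found non-trivial triple Massey products modulo $\ell$ for arrangements that depend on $\ell$, and Pál and Quick \cite{PQ} determined the first obstruction to formality for surface groups by a different method.

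Some of our ideas have earlier sources. Denominators of eigenvectors were estimated for Drinfeld associators by Alekseev, Podkopaeva and \v{S}evera \cite{APS}, and for completed group rings of fundamental groups by Litt \cite{Litt}, from whom we also take the use of Bogomolov's theorem. Theorem \ref{mainchains} is an analogue of Adams's integrality theorem for the Chern character \cite{Ad}. Formality was studied as the triviality of a one-parameter deformation by Kaledin \cite{Kal}. The role of $q$-divided powers in solving $q$-difference equations is classical (see \cite{GLQ}), and the pullback in Construction \ref{solutions} resembles a square of Bhatt and Lurie \cite[Section 3.8]{BL}.

\subsection*{Outline of the paper}
Section \ref{SecPure} introduces pure complexes, divided powers and the Rees construction. Section \ref{SecCriterion} proves the abstract criterion. Section \ref{SecSchemes} recalls the étale input, and Sections \ref{SecChains} and \ref{SecCochains} deduce the theorems for chains and for cochains. Optimality is proved in Section \ref{SecOptimal}. Section \ref{SecPlane} treats planar configuration spaces and can be read independently.

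\subsection*{Notation}
We fix a prime $\ell$ and write $\nu$ for the $\ell$-adic valuation. Unless stated otherwise, $K$ is any subfield of $\C$. We denote by $\overline K$ its algebraic closure in $\C$ and by $\Sch_K$ the category of separated $K$-schemes of finite type. Complexes are graded homologically, with $H^n=H_{-n}$. A complex is \textit{$n$-connective} if its homology vanishes in degrees $<n$. Tensor products of complexes are derived.

A \textit{monoidal functor} is a lax symmetric monoidal $\infty$-functor. We regard a full subcategory of a symmetric monoidal $\infty$-category as an $\infty$-operad, so monoidal functors out of it make sense even if it is not closed under tensor products. We use three standard facts from \cite[Sections 3.2.2, 3.4 and 7.3.2]{HA}. Limits of monoidal functors are computed objectwise. A monoidal functor $F$ whose source contains the unit lifts to $F(\mathbf 1)$-modules, naturally in $F$. The right adjoint of a strong monoidal functor is monoidal, and so are the unit and counit of the adjunction.

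\section{Pure complexes and divided powers}\label{SecPure}

In this section and the next we fix a commutative ring $\Lambda$, a unit $u\in\Lambda^\times$ and an integer $b\geq1$. We put $d_n=\prod_{j=1}^n(u^j-1)$. These elements may be zero.

\subsection{Pure complexes}
Let $\Ch$ be the derived $\infty$-category of $\Lambda$. Let $\Gr$ be the $\infty$-category of $\Z$-graded objects $A=(A(k))_{k\in\Z}$ in $\Ch$, with the usual tensor product. We call $k$ the \textit{weight}. Weights do not contribute to signs. For an $\infty$-category $\mathbf C$ we write $\mathbf C^\varphi=\mathrm{Fun}(B\Z,\mathbf C)$ for the $\infty$-category of objects equipped with an automorphism $\varphi$.

\begin{defi}
An object $C$ of $\Ch^\varphi$ is \textit{$(b,u)$-pure} if $H_n(C)=0$ when $b\nmid n$ and $\varphi$ acts on $H_{bk}(C)$ by $u^k$ for all $k\in\Z$. We denote by $\Pur$ the full subcategory of these objects.
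\end{defi}

No boundedness, finiteness or flatness is required.

\subsection{Divided powers}
Let $\Lambda_0=\Z[v^{\pm1}]$, and view $\Lambda$ as a $\Lambda_0$-algebra by $v\mapsto u$. Let $t$ be a variable of degree $0$ and weight $-1$, and set $\varphi(t)=vt$.

\begin{cons}
Inside $\Q(v)[t]$, define
\[\gamma_n=\frac{t^n}{(v-1)(v^2-1)\cdots(v^n-1)},\qquad \Gamma_0=\bigoplus_{n\geq0}\Lambda_0\gamma_n.\]
The product $\gamma_i\gamma_j$ is $\gamma_{i+j}$ times a Gaussian binomial coefficient, which lies in $\Z[v]$. So $\Gamma_0$ is a graded $\Lambda_0[t]$-algebra. We have
\[\varphi(\gamma_n)=v^n\gamma_n,\qquad t\gamma_{n-1}=(v^n-1)\gamma_n.\]
Hence $\varphi$ acts as the identity on the quotient ring
\[\overline\Gamma_0=\Gamma_0/t\Gamma_0=\bigoplus_{n\geq0}\big(\Lambda_0/(v^n-1)\big)\gamma_n.\]
Let $I_n\subset\Gamma_0$ be the ideal spanned by the $\gamma_j$ with $j\geq n$, and let $\overline I_n$ be its image in $\overline\Gamma_0$. Finally, put $\Gamma=\Gamma_0\otimes_{\Lambda_0}\Lambda$. In $\Gamma$ we have $t^n=d_n\gamma_n$. The projection onto weight zero is an augmentation $\Gamma\to\Lambda$.
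\end{cons}

\subsection{The Rees construction}
Call $A\in\Gr$ \textit{positive} if $A(k)$ is $bk$-connective for all $k$. The positive objects form the connective part of a $t$-structure. They contain the unit and are closed under tensor products. By \cite[Section 2.2.1]{HA}, the connective cover $T_{\geq0}$ is a monoidal functor, and so is the truncation $T_{\leq0}$ on positive objects. The transformations $T_{\geq0}\to\id$ and $\id\to T_{\leq0}$ are monoidal.

\begin{cons}
The ring $\Lambda[t^{\pm1}]$, with $\varphi(t)=ut$, is a commutative algebra in $\Gr^\varphi$. Placing $C$ in weight zero, we define monoidal functors $R,H:\Pur\to\Gr^\varphi$ by
\[R(C)=T_{\geq0}\big(C\otimes\Lambda[t^{\pm1}]\big),\qquad H(C)=T_{\leq0}R(C).\]
Thus $R(C)(k)=\tau_{\geq bk}C$ and $H(C)(k)=H_{bk}(C)[bk]$. The automorphism in weight $k$ is $u^{-k}$ times the one induced from $C$. Since $R(\Lambda)=\Lambda[t]$ and $H(\Lambda)=\Lambda$, the functor $R$ takes values in $\Lambda[t]$-modules, and $R\to H$ is linear over the augmentation $\Lambda[t]\to\Lambda$. Multiplication by $t$ is the canonical map $\tau_{\geq b(k+1)}C\to\tau_{\geq bk}C$.
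\end{cons}

\begin{lemm}\label{special}
The monoidal transformation $R(C)\otimes_{\Lambda[t]}\Lambda\to H(C)$ is an equivalence. As a monoidal functor to $\Gr^\varphi$, the functor $H$ is equivalent to the usual homology functor, with $H_{bk}$ in weight $k$ and with the identity automorphism.
\end{lemm}

\begin{proof}
In weight $k$, the source of the transformation is the cofiber of $\tau_{\geq b(k+1)}C\to\tau_{\geq bk}C$. This is $H_{bk}(C)[bk]$, because homology vanishes in degrees not divisible by $b$.

If $A_1,\dots,A_r$ and $B$ lie in the heart of the $t$-structure, then $A_1\otimes\dots\otimes A_r$ is positive, so the space of maps from it to $B$ is discrete. The heart is therefore an ordinary colored operad, namely that of graded modules placed in degree $bk$ and weight $k$, with the Koszul sign rule. Consequently $H$ is determined by the homology groups, their cross products and their automorphisms, with no higher coherence data. By purity the automorphisms are identities.
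\end{proof}

\section{A formality criterion with denominators}\label{SecCriterion}

The module $R(C)$ is a deformation of $H(C)$ with parameter $t$. In this section we show that it becomes constant over $\Gamma$.

\begin{theo}\label{criterion}
There is an equivalence
\[\Theta:H(C)\otimes_\Lambda\Gamma\xrightarrow{\ \simeq\ }R(C)\otimes_{\Lambda[t]}\Gamma\]
of monoidal functors from $\Pur$ to graded $\Gamma$-modules. Its base change along $\Gamma\to\Lambda$ is inverse to the equivalence of Lemma \ref{special}.
\end{theo}

We will recover $H(C)$ from the right-hand side as the fixed points of $\varphi$. Homotopy fixed points are too large, as one sees already for the trivial action. We correct them using the fact that $\varphi$ is trivial modulo $t$.

For $A\in\Gr^\varphi$, let $A^{h\varphi}$ be the fiber of $\varphi-\id$. This functor is right adjoint to the functor that equips an object with the identity automorphism. So it is monoidal, as are the counit $A^{h\varphi}\to A$ and, for a trivial action, the unit $A\to A^{h\varphi}$.

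\begin{cons}\label{solutions}
A \textit{coefficient pair} is a map $J\to\overline J$ of ordinary graded $\Lambda_0[t]$-modules with semilinear automorphisms, such that $t$ acts on $\overline J$ by zero and $\varphi$ acts on $\overline J$ as the identity. Lemma \ref{special} gives an equivariant map
\[R(C)\otimes_{\Lambda_0[t]}J\longrightarrow R(C)\otimes_{\Lambda_0[t]}\overline J\simeq H(C)\otimes_{\Lambda_0}\overline J\]
whose target has the trivial action. Define $S_J(C)\in\Gr$ by the pullback square
\[\begin{CD}
S_J(C)@>>>H(C)\otimes_{\Lambda_0}\overline J\\
@VVV @VV{\mathrm{unit}}V\\
\big(R(C)\otimes_{\Lambda_0[t]}J\big)^{h\varphi}@>>>\big(H(C)\otimes_{\Lambda_0}\overline J\big)^{h\varphi}.
\end{CD}\]
This is functorial in the pair, and it sends short exact sequences of pairs to fiber sequences. If $J\to\overline J$ is a map of commutative $\Lambda_0[t]$-algebras, the square is a pullback of monoidal functors of $C$. In that case $S_J$ is monoidal, and maps of such pairs induce monoidal transformations.
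\end{cons}

For the pair $\Lambda_0\to\Lambda_0$ the bottom map is an equivalence, so $S_{\Lambda_0}\simeq H$.

\begin{lemm}\label{poincare}
The augmentation from the pair $\Gamma_0\to\overline\Gamma_0$ to the pair $\Lambda_0\to\Lambda_0$ induces an equivalence of monoidal functors $S_{\Gamma_0}\to H$.
\end{lemm}

\begin{proof}
The fiber is the functor $S_{I_1}$ associated with $I_1\to\overline I_1$. We show that it vanishes.

Let $n\geq1$ and $B=\Lambda_0/(v^n-1)$. The quotient of $I_n\to\overline I_n$ by $I_{n+1}\to\overline I_{n+1}$ is the pair $\Lambda_0\gamma_n\to B\gamma_n$. Here $t$ acts by zero on both terms. By Lemma \ref{special}, the square of Construction \ref{solutions} for this pair is obtained by applying $H(C)\otimes_{\Lambda_0}-$ to the pullback square of
\[(\Lambda_0\gamma_n)^{h\varphi}\longrightarrow(B\gamma_n)^{h\varphi}\longleftarrow B\gamma_n.\]
The middle term has homology $B$ in degrees $0$ and $-1$. The right-hand map is an isomorphism on $H_0$. The left-hand term is the fiber of the injective map $v^n-1:\Lambda_0\to\Lambda_0$. Its only homology is $B$ in degree $-1$, and the left-hand map is an isomorphism on $H_{-1}$. The sum of the two maps is thus a quasi-isomorphism, and the pullback is zero. It follows that $S_{I_{n+1}}(C)\to S_{I_n}(C)$ is an equivalence for every $n\geq1$.

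Now fix a weight $k$. The complex
\[\big(R(C)\otimes_{\Lambda_0}I_n\big)(k)=\bigoplus_{j\geq n}\tau_{\geq b(k+j)}C\]
is $b(k+n)$-connective. The weight $k$ part of $R(C)\otimes_{\Lambda_0[t]}I_n$ is the cofiber of the map $t\otimes1-1\otimes t$ into this complex from the corresponding complex of weight $k+1$. So it is $b(k+n)$-connective too. The same bound holds for $H(C)\otimes_{\Lambda_0}\overline I_n$. Taking fixed points and taking the pullback each lower connectivity by at most one. Hence $S_{I_1}(C)(k)\simeq S_{I_n}(C)(k)$ is $(b(k+n)-2)$-connective for all $n$, and it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $\Gamma_0$ is free over $\Lambda_0$, we have $R(C)\otimes_{\Lambda_0[t]}\Gamma_0\simeq R(C)\otimes_{\Lambda[t]}\Gamma$. Lemma \ref{poincare} gives a monoidal transformation
\[H(C)\simeq S_{\Gamma_0}(C)\longrightarrow\big(R(C)\otimes_{\Lambda[t]}\Gamma\big)^{h\varphi}\longrightarrow R(C)\otimes_{\Lambda[t]}\Gamma.\]
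Let $\Theta$ be its $\Gamma$-linear extension. By naturality in the coefficient pair, the composite of this transformation with the map to $R(C)\otimes_{\Lambda[t]}\Lambda\simeq H(C)$ is $H(C)\to H(C)^{h\varphi}\to H(C)$, which is the identity. This proves the assertion on base change.

Let $Q$ be the cofiber of $\Theta$. It is positive, since positive objects are closed under tensor products and colimits. We have just seen that $Q\otimes_{\Gamma_0}\Lambda_0=0$. Each $I_n/I_{n+1}$ is a shift in weight of $\Lambda_0$, so $Q\simeq Q\otimes_{\Gamma_0}I_n$ for all $n$. In weight $k$, each term of the bar construction for this tensor product is a sum of complexes $Q(k+j)$ with $j\geq n$. Thus $Q(k)$ is $b(k+n)$-connective for all $n$, and $Q=0$.
\end{proof}

We record the effect on homology. A class $x\in H_{bk}(C)$ defines a class of degree $bk$ and weight $k$ in $R(C)$, which we denote by $\tilde x$. In this degree and weight, the homology of $H(C)\otimes\Gamma$ is $H_{bk}(C)\gamma_0$, which the augmentation maps isomorphically onto $H_{bk}(C)$. Therefore
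\begin{equation}\label{onhomology}
\Theta(x\otimes1)=\tilde x\otimes1.
\end{equation}

Let $H^\sharp(C)=\bigoplus_{k\geq0}H_{bk}(C)\gamma_k[bk]$ be the weight zero part of $H(C)\otimes\Gamma$. This is a monoidal functor with values in complexes with zero differential. If the $d_k$ are non-zero elements of a domain $\Lambda$ and $H_*(C)$ is torsion-free, then $\gamma_k\mapsto1/d_k$ identifies it monoidally with $\bigoplus_k d_k^{-1}H_{bk}(C)[bk]$.

\begin{coro}\label{connective}
On $0$-connective pure complexes there is a monoidal transformation $\Phi:C\to H^\sharp(C)$ which sends $x\in H_{bk}(C)$ to $d_kx\gamma_k$. If $e\geq1$ and $d_{e-1}$ is a unit, the forgetful functor from these complexes to $\Ch$ is $(be-1)$-formal as a monoidal functor.
\end{coro}

\begin{proof}
Taking the weight zero part is a monoidal functor, and $R(C)(0)\to C$ is a monoidal equivalence. Let $\Phi$ be the weight zero part of
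\[R(C)\longrightarrow R(C)\otimes_{\Lambda[t]}\Gamma\xrightarrow{\ \Theta^{-1}\ }H(C)\otimes\Gamma.\]
The class $x$, seen in $R(C)(0)$, is $t^k\tilde x$. By \eqref{onhomology} it is sent to $xt^k=d_kx\gamma_k$. The formula $x\mapsto xt^k$ also defines a monoidal transformation $H_*(C)\to H^\sharp(C)$. If $d_{e-1}$ is a unit, both maps in $C\to H^\sharp(C)\leftarrow H_*(C)$ are homology isomorphisms in degrees $<be$.
\end{proof}

\begin{coro}\label{coconnective}
Assume that $\Lambda$ is a domain and that $\lambda\neq0$ satisfies $\lambda^n\in d_n\Lambda$ for all $n$. On pure complexes with no homology in positive degrees there is a monoidal transformation $\Psi:H_*(C)\to C$ which induces multiplication by $\lambda^k$ on $H_{-bk}(C)$.
\end{coro}

\begin{proof}
For such a complex, $R(C)$ is concentrated in weights $\leq0$. The objects concentrated in these weights form a monoidal subcategory of $\Gr$, and the right adjoint of its inclusion discards the positive weights. Applying this adjoint to $R(C)\to C\otimes\Lambda[t^{\pm1}]$ gives a monoidal $\Lambda[t]$-linear transformation $R(C)\to C\otimes\Lambda[t]$. We obtain
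\[H(C)\longrightarrow H(C)\otimes\Gamma\xrightarrow{\ \Theta\ }R(C)\otimes_{\Lambda[t]}\Gamma\longrightarrow C\otimes\Gamma,\]
which sends $x\in H_{-bk}(C)$ to $xt^k$ by \eqref{onhomology}. Take the direct sum over all weights, which is a strong monoidal functor. Then compose with the map induced by the ring homomorphism $\Gamma\to\Lambda$ given by $\gamma_n\mapsto\lambda^n/d_n$. This homomorphism sends $t$ to $\lambda$.
\end{proof}

Over $\Z_\ell$ the denominators are easy to compute.

\begin{lemm}\label{valuations}
Let $u\in\Z_\ell^\times$ have infinite order, and let $e$ be its order in $\F_\ell^\times$. There is a non-zero $\lambda\in\Z_\ell$ such that $d_n$ divides $\lambda^n$ for all $n$. If $\ell$ is odd, then
\[\nu(d_n)=\lfloor n/e\rfloor\,\nu(u^e-1)+\nu\big(\lfloor n/e\rfloor!\big),\]
and $\lambda$ has this property if and only if $e\,\nu(\lambda)\geq\nu(u^e-1)+1/(\ell-1)$.
\end{lemm}

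\begin{proof}
For $\ell$ odd, $\nu(u^j-1)=0$ when $e\nmid j$, and $\nu(u^{ei}-1)=\nu(u^e-1)+\nu(i)$. This gives the formula. The criterion follows because $\nu(m!)/m$ is bounded above by $1/(\ell-1)$ and converges to it. For $\ell=2$ we have $\nu(u^j-1)\leq\nu(u^{2j}-1)=\nu(u^2-1)+\nu(j)$, so $\lambda=2(u^2-1)$ works.
\end{proof}

In particular, if $\ell$ is odd and $u$ generates $\Z_\ell^\times$ topologically, one can take $\lambda=\ell$, and
\begin{equation}\label{minkowski}
\nu(d_n)=\sum_{i\geq0}\left\lfloor\frac n{\ell^i(\ell-1)}\right\rfloor.
\end{equation}

\section{Étale chains and pure schemes}\label{SecSchemes}

From now on $\Lambda=\Z_\ell$. Fix $g\in\Gal(\overline K/K)$. For $X\in\Sch_K$, the complex
\[\lim_r R\Gamma_{et}(X_{\overline K},\Z/\ell^r)\]
is an $E_\infty$-algebra on which $g$ acts, functorially in $X$. It is a perfect complex and satisfies the Künneth formula \cite[Th.\ finitude, 1.10 and 1.11]{SGA45}. After forgetting $g$, it is naturally equivalent to $C^*(X_{an},\Z_\ell)$, by invariance under the extension $\overline K\subset\C$ and Artin's comparison theorem \cite[XVI, 4.1]{SGA4}. Dualizing, we obtain a strong monoidal functor $\Sch_K\to\Ch^\varphi$ which lifts $X\mapsto C_*(X_{an},\Z_\ell)$. This is the $\ell$-adic form of \cite[Section 3]{CH}. The element $g$ acts on $H_2(\mathbb P^1)$ by $\chi(g)$, where $\chi$ is the cyclotomic character.

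\begin{defi}
A scheme $X$ is \textit{$(b,u)$-pure} with respect to $g$ if $H_*(X_{an},\Z_\ell)$ is torsion-free and $C_*(X_{an},\Z_\ell)$ is $(b,u)$-pure. In that case $C^*(X_{an},\Z_\ell)$ is $(b,u)$-pure as well.
\end{defi}

The purity of the introduction is the case where $K$ is $p$-adic, $g$ lifts the arithmetic Frobenius and $u=q^a$.

\begin{example}\label{cycles}
If $X$ is smooth and $H^*(X_{an},\Z_\ell)$ is torsion-free and spanned by classes of cycles defined over $K$, then $X$ is $(2,\chi(g))$-pure. By \cite{Keel}, this applies to $\overline{\mathcal M}_{0,n}$ over $\Q$.
\end{example}

Following \cite{CH}, a finite set of linear subspaces $W_i$ of codimension $c$ in a finite-dimensional $K$-vector space $V$ is a \textit{good arrangement} if every intersection of them has codimension divisible by $c$.

\begin{lemm}\label{arrangements}
The complement $X$ of a good arrangement of codimension $c$ is $(2c-1,\chi(g)^c)$-pure.
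\end{lemm}

\begin{proof}
Let $\theta_i\in H^{2c-1}(X)$ be the pullback of a generator along $X\to(V/W_i)\smallsetminus0$. Then $g$ acts on $\theta_i$ by $\chi(g)^{-c}$. It suffices to recall why $H^*(X)$ is free and is generated as a ring by the $\theta_i$.

Let $X'$ be the complement of all the subspaces except $W_j$, and let $X''=X'\cap W_j$. Both are complements of good arrangements with fewer members. By induction the claim holds for them, and in particular $H^*(X')\to H^*(X'')$ is onto. In the Gysin sequence
\[H^n(X')\longrightarrow H^n(X)\longrightarrow H^{n-2c+1}(X''),\]
the second map sends $\theta_jy$ to $\pm y|_{X''}$ for $y\in H^*(X')$. So the sequence is short exact, and the claim holds for $X$.
\end{proof}

\section{Main results in the homological case}\label{SecChains}

Let $P$ be a colored operad in sets. A $P$-algebra in $\Sch_K$ is said to have a property if its value at each color does.

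\begin{theo}\label{mainchains}
Let $u\in\Z_\ell^\times$ have infinite order, and let $X$ be a $P$-algebra in $\Sch_K$ which is $(b,u)$-pure with respect to $g$. In the $\infty$-category of $P$-algebras over $\Z_\ell$ there is a morphism
\[C_*(X_{an},\Z_\ell)\longrightarrow\bigoplus_{k\geq0}\frac1{d_k}H_{bk}(X_{an},\Z_\ell)[bk],\qquad d_k=\prod_{j=1}^k(u^j-1),\]
which is natural in $X$ and induces the inclusion on homology.
\end{theo}

\begin{proof}
By Section \ref{SecSchemes}, the chains of $X$ form a $P$-algebra in $0$-connective pure complexes. A monoidal transformation induces a morphism of $P$-algebras, so we can apply $\Phi$ from Corollary \ref{connective}.
\end{proof}

To treat the condition $(\ast)$, we apply the criterion with $u$ a root of unity.

\begin{theo}\label{mainrange}
Let $K$ be a $p$-adic field with residue field $\F_q$, where $p\neq\ell$. Let $\alpha=a/b$ be in lowest terms, and let $e=h/\gcd(a,h)$ be the order of $q^a$ in $\F_\ell^\times$. If $X$ is a $P$-algebra in $\Sch_K$ satisfying $(\ast)$, then $C_*(X_{an},\Z_\ell)$ and $C_*(X_{an},\F_\ell)$ are $(be-1)$-formal in the $\infty$-category of $P$-algebras.
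\end{theo}

\begin{proof}
If $be=1$, use the zig-zag $C_*\to H_0\leftarrow H_*$. Assume $be>1$, and let $\sigma$ be a lift of the arithmetic Frobenius. By $(\ast)$, it has no common eigenvalue on $H_n(X_{an},\F_\ell)$ and $H_{n-1}(X_{an},\F_\ell)$. The Bockstein spectral sequence is $\sigma$-equivariant, so it degenerates. Hence $H_*(X_{an},\Z_\ell)$ is torsion-free and concentrated in degrees divisible by $b$.

On $H_{bk}(X_{an},\Z_\ell)$ the automorphism $q^{-ak}\sigma$ is unipotent modulo $\ell$, so it topologically generates a pro-$\ell$ group. Let $\varepsilon\in\widehat\Z$ have component $0$ at $\ell$ and $1$ at every other prime. Put $g=\sigma^\varepsilon$ and $u=(q^a)^\varepsilon$. Then $g$ acts on $H_{bk}(X_{an},\Z_\ell)$ by $u^k$, so $X$ is $(b,u)$-pure with respect to $g$. Since $u\equiv q^a$ modulo $\ell$, the element $d_{e-1}$ is a unit. Corollary \ref{connective} gives the result over $\Z_\ell$. All the homology groups in the zig-zag are free, so the result over $\F_\ell$ follows by base change.
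\end{proof}

\begin{rem}
Suppose that $P$ is $\Sigma$-cofibrant and admissible over the ring of coefficients. By Hinich's rectification theorem \cite{Hin}, the $\infty$-category of $P$-algebras is the localization of the category of dg-$P$-algebras at the quasi-isomorphisms. As in \cite{CH}, both theorems are then realized by zig-zags of strict morphisms.
\end{rem}

We give two applications. Let $E_n$ be the little $n$-disks operad.

\begin{theo}\label{disks}
Let $n\geq2$, let $u\in\Z_\ell^\times$ be any unit of infinite order, and put $d_k=\prod_{j=1}^k(u^j-1)$. There are morphisms
\begin{align*}
C_*(E_n,\Z_\ell)&\longrightarrow\bigoplus_{k\geq0}\frac1{d_k}H_{(n-1)k}(E_n,\Z_\ell)[(n-1)k],\\
C_*((\overline{\mathcal M}_{0,\bullet})_{an},\Z_\ell)&\longrightarrow\bigoplus_{k\geq0}\frac1{d_k}H_{2k}((\overline{\mathcal M}_{0,\bullet})_{an},\Z_\ell)[2k]
\end{align*}
in the $\infty$-categories of operads and of cyclic operads respectively, which induce the inclusions on homology. For $\ell$ odd, $u$ can be chosen so that $\nu(d_k)$ is given by \eqref{minkowski}.
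\end{theo}

\begin{proof}
For the second morphism, choose $g\in\Gal(\overline\Q/\Q)$ with $\chi(g)=u$, and use Example \ref{cycles} and Theorem \ref{mainchains}.

By \cite[Theorem E]{BH}, the pro-$\ell$ Grothendieck--Teichmüller group acts on the $\ell$-completion of $E_n$. The degree of this action on the completion of $E_n(2)\simeq S^{n-1}$ is the cyclotomic character, which maps onto $\Z_\ell^\times$. Choose an element of degree $u$. The dual of $\lim_rC^*(-,\Z/\ell^r)$ is unchanged by $\ell$-completion, and it satisfies the Künneth formula on the spaces involved. We therefore get an automorphism of the operad $C_*(E_n,\Z_\ell)$. The homology of $E_n$ is torsion-free, and it is generated as an operad by classes of degree zero and by $H_{n-1}(E_n(2))$ \cite{Coh}. So this operad is $(n-1,u)$-pure, and Corollary \ref{connective} applies.
\end{proof}

\section{Main results in the cohomological case}\label{SecCochains}

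We regard a graded-commutative ring as an $E_\infty$-algebra with zero differential.

\begin{theo}\label{maincochains}
Let $u\in\Z_\ell^\times$ have infinite order, and let $\lambda\neq0$ be such that $d_k$ divides $\lambda^k$ for all $k$. For $X\in\Sch_K$ which is $(b,u)$-pure with respect to $g$, there is a morphism of $E_\infty$-algebras
\[H^*(X_{an},\Z_\ell)\longrightarrow C^*(X_{an},\Z_\ell)\]
which is natural in $X$ and induces multiplication by $\lambda^k$ in degree $bk$.
\end{theo}

\begin{proof}
Cochains define a contravariant functor from these schemes to commutative algebras in $\Pur$. Apply the transformation $\Psi$ of Corollary \ref{coconnective}.
\end{proof}

Since $g$ need not be a Frobenius, the method is not limited to cohomology of Tate type.

\begin{coro}\label{projective}
Let $X$ be a smooth projective variety over a number field $K\subset\C$. There are a non-zero $\lambda\in\Z_\ell$ and a morphism of $E_\infty$-algebras $H^*(X_{an},\Z_\ell)\to C^*(X_{an},\Z_\ell)$ which induces multiplication by $\lambda^n$ in each degree $n$.
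\end{coro}

\begin{proof}
Let $\mathcal G$ be the Zariski closure of the image of $\Gal(\overline K/K)$ in $\GL(H^*(X_{an},\Q_\ell))$. The representation is Hodge--Tate \cite{Fal}, so by Bogomolov's theorem \cite{Bog} the image is open in $\mathcal G(\Q_\ell)$.

We recall the standard argument that $\mathcal G$ contains the weight homotheties. It contains the semisimple part of a geometric Frobenius at a place of good reduction not dividing $\ell$. The Zariski closure of the group generated by this element is cut out, in a diagonal torus, by the multiplicative relations among its eigenvalues. By \cite{DeI}, the eigenvalues in degree $n$ have absolute value $q^{n/2}$, where $q$ is the norm of the place. So for every scalar $z\neq0$, the automorphism acting by $z^n$ in degree $n$ satisfies all these relations and lies in $\mathcal G$.

Taking $z$ close to $1$, we find an element $g$ and a unit $u$ of infinite order such that $g$ acts on $H^n(X_{an},\Q_\ell)$ by $u^{-n}$ for all $n$. The automorphism $u^ng$ of $H^n(X_{an},\Z_\ell)$ is the identity modulo torsion, so it has finite order. After replacing $g$ and $u$ by a common power, the complex $C^*(X_{an},\Z_\ell)$ is $(1,u)$-pure. We conclude by Lemma \ref{valuations} and Corollary \ref{coconnective}, which allows torsion.
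\end{proof}

For comparison with Section \ref{SecPlane}, we record what weights give for the associative structure over $\F_\ell$. This is a routine use of the homotopy transfer method of \cite{DCH}.

\begin{prop}\label{transfer}
With the notation of Theorem \ref{mainrange}, let $X$ satisfy $(\ast)$. Assume that $X_{an}$ is connected and that $H^i(X_{an},\F_\ell)=0$ for $0<i\leq r$, where $r\geq0$. Then $C^*(X_{an},\F_\ell)$ has a minimal $A_\infty$-model in which $m_k=0$ unless $be$ divides $k-2$. It is $N$-formal as a dg-algebra for $N=(be+2)r+1$.
\end{prop}

\begin{proof}
By \cite[Proposition 7.1]{CH}, the cochain algebra has a $\Z/h$-graded model in which $H^{bj}$ has weight $aj$. Transfer gives a strictly unital minimal model on $H^*$ whose operations preserve weights. If $m_k\neq0$, then $k-2=bj$ with $aj\equiv0$ modulo $h$, so $e$ divides $j$. For $k\geq be+2$, the operation $m_k$ sends classes of positive degree to degrees at least $kr+2>N$. The projection to the graded algebra $H^*/H^{>N}$ is therefore a strict $A_\infty$-morphism. Rectifying it gives the required zig-zag.
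\end{proof}

\section{Optimality of the denominators}\label{SecOptimal}

In this section $K$ is a $p$-adic field with residue field $\F_q$, where $p\neq\ell$. We fix $c\geq1$ and put $b=2c-1$ and $u=q^c$, so that $\alpha=c/(2c-1)$. A finite group is an operad with only unary operations, so our theorems apply to group actions. We use the groups that attain Minkowski's bound (see \cite{Ser}). Equivariant maps are taken in the derived category of the group ring.

\begin{theo}\label{lower}
For every $n\geq1$ there is a $(b,u)$-pure scheme $X$ over $K$ with an action of a finite group $G$ which has the following properties. The homology of $X_{an}$ vanishes above degree $bn$. For $A=\Z_\ell$ or $\F_\ell$, if a $G$-equivariant map
\[C_*(X_{an},A)\longrightarrow H_{bn}(X_{an},A)[bn]\]
induces multiplication by $m\in A$ in degree $bn$, then $m\in d_nA$.
\end{theo}

\begin{proof}
We first construct $G$ and $X$. Let $L/K$ be the unramified extension of degree $c$. The group $\GL_n(\F_{q^c})$ has order $u^{n(n-1)/2}d_n$, and the kernel of $\GL_n(\mathcal O_L)\to\GL_n(\F_{q^c})$ is pro-$p$. A Sylow pro-$\ell$ subgroup $G$ of $\GL_n(\mathcal O_L)$ is therefore finite, with $\nu(|G|)=\nu(d_n)$.

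Decompose $L^n=\bigoplus_iV_i$ into irreducible representations of $G$, of dimensions $n_i$ over $L$. In each $V_i$ choose a non-empty, finite, $G$-stable set of linear $L$-hyperplanes such that, whenever $s\in G$ acts non-trivially on $V_i$, its fixed subspace lies in one of them. View $V_i$ as a $K$-vector space, let $X_i$ be the complement of these subspaces, and put $X=\prod_iX_i$. This is the complement of a good arrangement of codimension $c$, so it is $(b,u)$-pure by Lemma \ref{arrangements}. The fixed subspace of $s$ in $V_i\otimes_K\C$ is $V_i^s\otimes_K\C$. Every $s\neq1$ acts non-trivially on some $V_i$, so $G$ acts freely on $X_{an}$.

Next we show that the top Betti number of $X_{an}$ is prime to $\ell$. The intersection of the hyperplanes chosen in $V_i$ is a proper subrepresentation, so it is zero. Their intersection lattice is thus a geometric lattice of rank $n_i$. Let $\Delta_i$ be the order complex of the poset of intersections different from $0$ and $V_i$. Its reduced homology is concentrated in degree $n_i-2$ \cite[Section 4.5]{OT}. By the Goresky--MacPherson formula \cite[Part III]{GM}, the homology of $(X_i)_{an}$ vanishes above degree $bn_i$, and its rank in that degree is the absolute value of the reduced Euler characteristic of $\Delta_i$.

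A chain of subspaces fixed by $G$ consists of subrepresentations. So $G$ fixes no non-empty simplex of $\Delta_i$. Since $G$ is an $\ell$-group, the reduced Euler characteristic is congruent to $-1$ modulo $\ell$. By the Künneth formula, the homology of $X_{an}$ vanishes above degree $bn$, and $T=H_{bn}(X_{an},A)$ is free of rank prime to $\ell$. The trace then splits off the trivial representation $A$ from $T\otimes T^\vee$.

Finally, let $C=C_*(X_{an},A)$ and let $C\to T[bn]$ be a map as in the statement. The composite
\[T[bn]=\tau_{\geq bn}C\longrightarrow C\longrightarrow T[bn]\]
is multiplication by $m$. As $G$ acts freely on the manifold $X_{an}$, the complex $C$ is equivalent to a bounded complex of free $A[G]$-modules. The same holds for $C\otimes T^\vee$, whose Tate cohomology is therefore zero. It follows that $m$ kills $\widehat H^0(G,T\otimes T^\vee)$, and hence its summand $\widehat H^0(G,A)=A/|G|A=A/d_nA$.
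\end{proof}

\begin{coro}\label{sharp}
For $b=2c-1$ and $u=q^c$, the following hold.
\begin{enumerate}
\item Theorem \ref{mainchains} becomes false if any one $d_n$ is replaced by an element of smaller valuation, whatever denominators are used in the other degrees.
\item A natural morphism as in Theorem \ref{maincochains} exists only if $d_n$ divides $\lambda^n$ for all $n$.
\item For $\alpha=c/(2c-1)$, Theorem \ref{mainrange} becomes false if $be-1$ is replaced by $be$.
\end{enumerate}
\end{coro}

\begin{proof}
Take $X$ and $G$ from Theorem \ref{lower}. For (1), a morphism with denominator $m$ in degree $bn$ gives, after projecting to that degree and multiplying by $m$, a map as in the theorem. For (2), restrict the morphism to $H^{bn}$ and dualize. By naturality the result is equivariant, and it induces multiplication by $\lambda^n$. For (3), take $n=e$. The homology vanishes above degree $be$, so $be$-formality would give an equivariant equivalence $C_*\simeq H_*$ by truncation. We could then take $m=1$, whereas $\ell$ divides $d_e$.
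\end{proof}

\section{Configuration spaces of the plane}\label{SecPlane}

In this section $\kk$ is a field of characteristic $\ell>0$, and cohomology has coefficients in $\kk$.

\begin{theo}\label{plane}
Let $m\geq4$. The dg-algebra $C^*(F_m(\C),\kk)$ is not $2$-formal, and in particular it is not formal. In every minimal $A_\infty$-model, one of the operations $m_3,\dots,m_{\ell+1}$ is non-zero on classes of degree one.
\end{theo}

By \cite{DCH}, or by Proposition \ref{transfer} with $h=\ell-1$, there is a model in which $m_k=0$ for $3\leq k\leq\ell$. So the first obstruction lies exactly in arity $\ell+1$. Non-formality for $\ell=2$ is due to Salvatore \cite{Sal}. For $\ell\geq5$ the theorem also shows that simple connectivity cannot be dropped from \cite[Theorem 7.2(iii)]{CH}. The counterexample in the appendix of that paper concerns only the underlying algebraic criterion.

The idea of the proof is that formality would provide a logarithm on the formal torus of rank one local systems, and there is no such logarithm in characteristic $\ell$.

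\subsection{The cohomology of $\mathcal M_{0,5}$}
Let
\[M=\{(z,w)\in\C^2\ ;\ z,w\notin\{0,1\},\ zw\neq1\}.\]
In the coordinates $(z,1/w)$ this is the configuration space of two points in $\C\smallsetminus\{0,1\}$, a complement of five lines. Hence $F_4(\C)\cong\C\times\C^\times\times M$. The ring $H^*(M)$ is generated in degree one and has Poincaré polynomial $(1+2s)(1+3s)$ \cite{OT}. Consider the functions
\[f_0=1-zw,\quad f_1=z,\quad f_2=\frac{1-z}{1-zw},\quad f_3=\frac{1-w}{1-zw},\quad f_4=w,\]
indexed by $\Z/5$. They satisfy $1-f_i=f_{i-1}f_{i+1}$, and they form a basis of the group of invertible regular functions modulo constants. Their winding numbers $\omega_i$ thus form a basis of $H^1(M,\Z)$, with $\omega_i^2=0$.

Put $\omega_i'=\omega_{i-1}+\omega_{i+1}$. The classes $\omega_i$ and $\omega_i'$ are the pullbacks along $f_i:M\to\C\smallsetminus\{0,1\}$ of the winding numbers around $0$ and $1$. Therefore $\omega_i\omega_i'=0$, which says that $\eta=\omega_i\omega_{i+1}$ is independent of $i$. Since $H^2(M)$ has dimension $6$, the class $\eta$ and the five products $\omega_i\omega_{i+2}$ form a basis of it.

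\begin{lemm}\label{rigid}
Let $D$ be an endomorphism of $H^1(M)$ such that $D(\omega_i)\omega_i'+\omega_iD(\omega_i')=0$ for all $i$. Then $D$ is a scalar.
\end{lemm}

\begin{proof}
The hypothesis says that $\zeta=D(\omega_i)\omega_{i+1}+\omega_iD(\omega_{i+1})$ is independent of $i$. The basis vector $\omega_{i+2}\omega_{i+4}$ does not occur in this expression. As this holds for every $i$, the class $\zeta$ is a multiple of $\eta$. Write $D(\omega_j)=\sum_kD_{k,j}\omega_k$. The coefficients in $\zeta$ of
\[\omega_{i+3}\omega_{i+1},\quad\omega_{i+4}\omega_{i+1},\quad\omega_i\omega_{i+2},\quad\omega_i\omega_{i+3}\]
are $D_{i+3,i}$, $D_{i+4,i}$, $D_{i+2,i+1}$ and $D_{i+3,i+1}$. They vanish for all $i$, so $D$ is diagonal. Then $D_{i,i}+D_{i+1,i+1}$ is independent of $i$. This gives $D_{i,i}=D_{i+2,i+2}$, so all the diagonal entries are equal.
\end{proof}

\subsection{The obstruction}
Let $\pi=\pi_1(M)$ and let $I\subset\kk[\pi]$ be the augmentation ideal, so that $I/I^2=H_1(M)$.

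\begin{lemm}\label{nolog}
Let $y_0,\dots,y_4\in I$ reduce modulo $I^2$ to the basis dual to the $\omega_j$. Put $y=\sum_j\omega_j\otimes y_j\in H^*(M)\otimes\kk[\pi]$. Then $y^2\notin H^2(M)\otimes I^{\ell+2}$.
\end{lemm}

\begin{proof}
Assume the contrary. Let $O=\kk[x_0^{\pm1},\dots,x_4^{\pm1}]$, and let $\mm$ be the ideal generated by the $x_j-1$. Denote by a bar the homomorphism $\kk[\pi]\to O$ which sends $s\in\pi$ to $\prod_jx_j^{\omega_j(s)}$. Let $\partial_i=x_i\,\partial/\partial x_i$ and $\partial_i'=\partial_{i-1}+\partial_{i+1}$. Define an $O$-linear endomorphism $J$ of $H^1(M)\otimes O$ by
\[J(\omega_i)=\sum_j\omega_j\otimes\partial_i\bar y_j.\]
Since $\bar y_j\equiv x_j-1$ modulo $\mm^2$, we have $J\equiv\id$ modulo $\mm$.

Fix $i$. Let $A$ and $B$ be non-commuting variables. Let $\mu$ be the Magnus expansion of $\pi_1(\C\smallsetminus\{0,1\})$, which sends free generators around $0$ and $1$ to $1+A$ and $1+B$. The formula $\rho(s)=\bar s\,\mu(f_{i*}s)$ defines an algebra homomorphism
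\[\rho:\kk[\pi]\longrightarrow O\langle A,B\rangle/(A,B)^3.\]
For $s\in\pi$ we have
\[\rho(s)=\bar s+(\partial_i\bar s)A+(\partial_i'\bar s)B+(\text{terms quadratic in $A$ and $B$}).\]
By linearity this holds for all $s\in\kk[\pi]$. As $O$ is central, the coefficient of $AB$ in $\rho(y_jy_k-y_ky_j)$ is $\partial_i\bar y_j\,\partial_i'\bar y_k-\partial_i\bar y_k\,\partial_i'\bar y_j$. Now
\[y^2=\sum_{0\leq j<k\leq4}\omega_j\omega_k\otimes(y_jy_k-y_ky_j),\]
so the coefficient of $AB$ in $(\id\otimes\rho)(y^2)$ is $J(\omega_i)J(\omega_i')$. On the other hand, $\rho(I)$ lies in the ideal $(\mm,A,B)$, so the coefficient of $AB$ in an element of $\rho(I^{\ell+2})$ lies in $\mm^\ell$. We conclude that
\begin{equation}\label{isotropic}
J(\omega_i)J(\omega_i')\equiv0\pmod{\mm^\ell}\quad\text{for all }i.
\end{equation}

We claim that $J$ is a scalar modulo $\mm^\ell$. Suppose that $J=f\cdot\id+D$, where $f\in1+\mm$ and $D$ has entries in $\mm^n$, with $1\leq n<\ell$. Modulo $\mm^{n+1}$, equation \eqref{isotropic} reads $D(\omega_i)\omega_i'+\omega_iD(\omega_i')\equiv0$. Apply Lemma \ref{rigid} to the components of $D$ in a basis of $\mm^n/\mm^{n+1}$. It shows that $D$ is a scalar modulo $\mm^{n+1}$. The claim follows by induction.

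In particular $\partial_0\bar y_0\equiv\partial_1\bar y_1$ and $\partial_0\bar y_1\equiv0$ modulo $\mm^\ell$. The $\partial_i$ commute and send $\mm^n$ into $\mm^{n-1}$, so
\[\partial_0^2\bar y_0\equiv\partial_0\partial_1\bar y_1=\partial_1\partial_0\bar y_1\equiv0\pmod{\mm^{\ell-1}}.\]
Applying $\partial_0^{\ell-2}$, we find $\partial_0^\ell\bar y_0\in\mm$. But $\partial_0$ multiplies each monomial by an integer, so $\partial_0^\ell=\partial_0$ in characteristic $\ell$. This contradicts $\partial_0\bar y_0\equiv1$ modulo $\mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Write $F=F_m(\C)$. The projection $F\to F_4(\C)$ has a section, obtained by adding points far to the right. So there are maps $\iota:M\to F$ and $r:F\to M$ with $r\iota=\id$. Let $\nn=I/I^{\ell+2}$, a finite-dimensional nilpotent algebra. Let $\kappa\in H^1(F)\otimes I/I^2$ be the pullback along $r$ of the identity of $H_1(M)$. Restricting along $\iota$ and using Lemma \ref{nolog}, we see that
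\begin{equation}\label{nolift}
\text{no lift $y\in H^1(F)\otimes\nn$ of $\kappa$ satisfies $y^2=0$.}
\end{equation}

Let $\mathcal A$ be an $A_\infty$-algebra. An element $y\in\mathcal A^1\otimes\nn$ is a \textit{Maurer--Cartan element} if its curvature $\mathcal R(y)=\sum_n\pm m_n(y,\dots,y)$ vanishes. We choose signs so that $\mathcal R(y)=dy+y^2$ for a dg-algebra. An $A_\infty$-morphism $\psi$ sends $y$ to $\psi_*y=\psi_1(y)\pm\psi_2(y,y)\pm\cdots$, and its defining equations give
\begin{equation}\label{curvature}
\mathcal R(\psi_*y)=\sum\pm\psi_n(y,\dots,y,\mathcal R(y),y,\dots,y).
\end{equation}
So $\psi_*$ preserves Maurer--Cartan elements.

Choose a path from the base point of $F$ to each point. Through $r$, every singular $1$-simplex $\sigma$ then determines an element $[\sigma]\in\pi$. The cochain $\xi(\sigma)=[\sigma]-1$ satisfies $d\xi+\xi\cup\xi=0$, because $ss'-1=(s-1)+(s'-1)+(s-1)(s'-1)$. It is thus a Maurer--Cartan element of $C^*(F)\otimes\nn$, and modulo $I^2$ it is a cocycle representing $\kappa$. Push $\xi$ forward to a minimal model on $H^*(F)$, along a quasi-isomorphism inducing the identity on cohomology. We obtain a Maurer--Cartan element $y$ which lifts $\kappa$.

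Since $\nn^{\ell+2}=0$, only $m_2,\dots,m_{\ell+1}$ contribute to $\mathcal R(y)$. If $m_3,\dots,m_{\ell+1}$ vanished on classes of degree one, we would have $y^2=0$, contradicting \eqref{nolift}. This proves the second assertion.

Finally, suppose that $C^*(F)$ is $2$-formal. Passing to minimal models, we connect the minimal model above to the graded algebra $H^*(F)$ by a zig-zag of $A_\infty$-morphisms $\psi$ between minimal algebras, with $\psi_1$ bijective in degrees $1$ and $2$. By nilpotence of $\nn$, each $\psi_*$ is bijective on elements of degree one. For the same reason, the right-hand side of \eqref{curvature} is an injective linear function of $\mathcal R(y)$. So each $\psi_*$ is bijective on Maurer--Cartan elements, and we can transport $y$ along the zig-zag. The result is an element $y'\in H^1(F)\otimes\nn$ with $(y')^2=0$. It lifts $\theta(\kappa)$, where $\theta$ is the automorphism of $H^1(F)\oplus H^2(F)$ induced by the zig-zag. As $\theta$ respects the cup product, $\theta^{-1}(y')$ contradicts \eqref{nolift}.
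\end{proof}

\end{document}
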